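\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{The Area of Preimages under Branched Coverings of the Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Area}{\textup{Area}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a proper holomorphic map of degree $n$ from a plane open set $X$ onto the unit disc, and let $K$ be a measurable set with the same hyperbolic area as $\{|w|<r\}$. We prove the sharp inequality
\[\Area(f^{-1}(K))\;\le\; r^{2/n}\,\Area(X)\,.\]
Crane's theorem on polynomial preimages is a limiting case. The inequality holds on every Riemann surface $X$, whatever its topology, with area replaced by the Dirichlet integral of a holomorphic function. We also answer Crane's question about finite Blaschke products, and give a Euclidean version of the answer. The main tool is an isoperimetric inequality obtained from a flat metric on the direct image bundle of $f$.
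\end{abstract}

\section{Introduction and Statement of Results}

Write $m$ for plane Lebesgue measure divided by $\pi$, and put $\D_r=\{|w|<r\}$ and $\D=\D_1$. The preimage of a small set under a holomorphic map can be much larger than the set itself, as the map $z\mapsto z^n$ shows. Among monic polynomials this example is the worst. P\'olya \cite{Pol} proved this for preimages of discs, and Crane \cite{Cr} for preimages of arbitrary sets.

\begin{theorem}[Crane's inequality]\label{T: Crane}
If $p$ is a monic polynomial of degree $n$ and $K\subset\C$ is measurable, then $m(p^{-1}(K))\le m(K)^{1/n}$.
\end{theorem}

Crane's proof uses the fact that $p'$ is a polynomial with $n-1$ zeros. Our main theorem shows that only the number of sheets matters. To state it, let
\[\lambda(w)=\frac1{1-|w|^2}\,,\qquad \mu(K)=\int_K\lambda^2\,dm\,,\qquad \sigma(K)=\frac{\mu(K)}{1+\mu(K)}\]
for measurable $K\subset\D$, with $\sigma(K)=1$ if $\mu(K)=\infty$. Thus $\mu$ is a multiple of hyperbolic area, and $\sigma(K)=r^2$ when $K$ has the same hyperbolic area as $\D_r$. A \emph{branched covering of degree $n$} is a proper holomorphic map $f:X\to\D$, non-constant on each component of $X$, under which every point has $n$ preimages counted with multiplicity. We do not assume that $X$ is connected. In statements about equality we ignore sets of measure zero.

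\begin{theorem}\label{T: main}
Let $X\subset\C$ be an open set of finite area and let $f:X\to\D$ be a branched covering of degree $n$. For every measurable $K\subset\D$,
\[m(f^{-1}(K))\;\le\;\sigma(K)^{1/n}\,m(X)\,.\]
When $0<\sigma(K)<1$, equality holds if and only if $f=M\circ\zeta^n$, where $\zeta$ is an affine map of $X$ onto $\D$ and $M$ is an automorphism of $\D$, and $K$ is a disc with hyperbolic centre $M(0)$.
\end{theorem}

This applies, for example, to every rational function $f$ of degree $n$ with $|f(\infty)|>1$, on $X=\{|f|<1\}$. For a monic polynomial $p$ and $K\subset\D_R$, the choice $f=p/R$ gives
\[m(p^{-1}(K))\;\le\; m(p^{-1}(\D_R))\,\sigma(K/R)^{1/n}\,.\]
As $R\to\infty$ the right side tends to $m(K)^{1/n}$. This recovers theorem \ref{T: Crane} for bounded $K$, and so for all $K$. A finite $R$ can give much more. If $K\subset\D_{1/2}$, then $R=1$ multiplies Crane's bound by at most $(16/9)^{1/n}m(p^{-1}(\D))$. For $n\ge2$ this factor can be arbitrarily small, as it is for $p(z)=z^n-C$ with $C$ large.

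Theorem \ref{T: main} is the case $\varphi(z)=z$ of a stronger result. For a holomorphic function $\varphi$ on a Riemann surface, let $\Area_\varphi(E)=\int_E|\varphi'|^2\,dx\,dy$ be the area of $\varphi(E)$ counted with multiplicity.

\begin{theorem}\label{T: surfaces}
Let $X$ be any Riemann surface, $f:X\to\D$ a branched covering of degree $n$, and $\varphi$ a holomorphic function on $X$ with $0<\Area_\varphi(X)<\infty$. For every measurable $K\subset\D$,
\[\Area_\varphi(f^{-1}(K))\;\le\;\sigma(K)^{1/n}\,\Area_\varphi(X)\,.\]
When $f$ has finitely many critical points and $0<\sigma(K)<1$, equality holds if and only if $f=M\circ\zeta^n$, where $\zeta$ is an affine function of $\varphi$ that maps $X$ conformally onto $\D$ and $M$ is an automorphism of $\D$, and $K$ is a disc with hyperbolic centre $M(0)$.
\end{theorem}

The inequality requires no bound on the genus or on the number of critical points, and both may be infinite.

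Crane also proved a lower bound for the area of a polynomial image counted with multiplicity. He asked for the sharp analogues of his two inequalities for finite Blaschke products and hyperbolic area \cite[\S1]{Cr}. They are as follows.

\begin{theorem}\label{T: hyperbolic}
Let $B$ be a Blaschke product of degree $n\ge2$. For all measurable $E,K\subset\D$,
\[\int_E\frac{|B'|^2}{(1-|B|^2)^2}\,dm\;\ge\;\frac{n\,\sigma(E)^n}{1-\sigma(E)^n}\qquad\text{and}\qquad\sigma(B^{-1}(K))\;\le\;\sigma(K)^{1/n}\,.\]
For sets of finite positive hyperbolic area, equality holds if and only if $B$ has a single critical point $c$ in $\D$ and, respectively, $E$ is a disc with hyperbolic centre $c$, or $K$ is a disc with hyperbolic centre $B(c)$.
\end{theorem}

If $B$ fixes the origin, Crane's inequality also holds in its original Euclidean form.

\begin{theorem}\label{T: Euclidean}
Let $B$ be a Blaschke product of degree $n\ge2$ with $B(0)=0$. For every measurable $K\subset\D$,
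\[m(B^{-1}(K))\;\le\; m(K)^{1/n}\,.\]
When $0<m(K)<1$, equality holds if and only if $B(z)=e^{i\theta}z^n$ and $K$ is a disc centred at $0$.
\end{theorem}

The condition $B(0)=0$ cannot be dropped: take $B=M\circ z^n$ and $K=M(\D_{1/2})$, with $M(0)$ close to the unit circle.

Section \ref{S: Bundle} sets up the vector bundle that we use. Section \ref{S: Isoperimetric} contains the isoperimetric inequalities, of which lemma \ref{L: key} is the new ingredient. We prove theorems \ref{T: main} and \ref{T: surfaces} in section \ref{S: Proof}, and theorems \ref{T: hyperbolic} and \ref{T: Euclidean} in section \ref{S: Blaschke}.

When $K$ is a disc, theorem \ref{T: main} follows from Carleman's inequality for condensers, as in \cite{Cr}. The case of discs in the second inequality of theorem \ref{T: hyperbolic} is due to Fryntov and Rossi \cite{FR}, and Kalaj \cite{Kal} proved that $m(B^{-1}(\D_r))\le r^{2/n}$. For general sets of small hyperbolic area $A$, Peters and Smit \cite[\S7]{PS} bounded the hyperbolic area of the preimage by $Cn^3A^{1/n}$. The case $n=1$ of theorem \ref{T: surfaces} is the unweighted case of the Faber--Krahn inequality of Ramos and Tilli \cite[Theorem 3.1]{RT}. The exponent $1/n$ matches the optimal integrability range found by Spadaro \cite{Spa} for gradients of planar $n$-valued Dirichlet minimisers. Our reduction to level sets follows \cite{Cr}, and our differential inequalities follow the method of Talenti \cite{Tal}, as used in \cite{NT,RT}. By conformal invariance, the target $\D$ in theorems \ref{T: main} and \ref{T: surfaces} may be replaced by any simply connected hyperbolic surface. We do not know whether it may be replaced by a multiply connected one.

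\section{The direct image bundle}\label{S: Bundle}

Fix a branched covering $f:X\to\D$ of degree $n$ and a holomorphic function $\varphi$ on $X$. Near a point that is not a critical value, let $z_1,\dots,z_n$ be the branches of $f^{-1}$, and put $\varphi_j=\varphi\circ z_j$. Define
\[\rho=\sum_{j=1}^n|\varphi_j'|^2\,,\qquad \nu(K)=\int_K\rho\,dm=\frac1\pi\,\Area_\varphi(f^{-1}(K))\,.\]

If $U$ is a small disc about any point $w_0\in\D$, then $f^{-1}(U)$ is a disjoint union of discs. Each has a coordinate $\xi$ in which $f=w_0+\xi^d$, and the exponents $d$ add up to $n$. Such a disc contributes to $\rho(w)$ the sum of $|\varphi'(\xi)/(d\,\xi^{d-1})|^2$ over the solutions of $\xi^d=w-w_0$. Hence $\rho$ extends to a continuous function $\D\to[0,\infty]$. Away from the critical values it is real-analytic and subharmonic.

\begin{definition}
The \emph{direct image bundle} $V$ is the holomorphic vector bundle over $\D$ whose holomorphic sections over an open set $U$ are the holomorphic functions on $f^{-1}(U)$.
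\end{definition}

This is a bundle of rank $n$, because a holomorphic function on one of the discs above can be written uniquely as $\sum_{k<d}(g_k\circ f)\,\xi^k$ with $g_k$ holomorphic on $U$. Near a point that is not a critical value, the map $s\mapsto(s(z_1),\dots,s(z_n))$ trivialises $V$. We call the corresponding holomorphic frame the \emph{sheet frame}.

We use two endomorphisms of $V$:
\[Ss=\varphi s\,,\qquad Ts=\Big(\sum_{j=1}^n s(z_j)\,\varphi_j'\Big)\circ f\,.\]
The first is familiar from the theory of spectral curves \cite{BNR}. Both are holomorphic, even at a critical value $w_0$. To see this for $T$, write $s\,d\varphi=d\Psi$ on the discs over $U$. The function $\sum_j\Psi(z_j(w))$ is bounded near $w_0$, so it is holomorphic there, and its derivative is the sum that defines $Ts$. In the sheet frame,
\begin{equation}\label{E: sheet}
S=\operatorname{diag}(\varphi_1,\dots,\varphi_n)\,,\qquad T_{ij}=\varphi_j'\,.
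\end{equation}

We shall measure $S$ and $T$ in a metric supplied by the following theorem. It is the one-dimensional case of \cite[Theorem 1]{Don}. For a disc it amounts to the matrix factorisation of Wiener and Masani \cite{WM}.

\begin{theorem}[Donaldson]\label{T: Donaldson}
Let $\Omega$ be a bounded plane domain with smooth boundary, and let $V$ be a holomorphic vector bundle on a neighbourhood of $\overline\Omega$. Every smooth Hermitian metric on $V|_{\partial\Omega}$ extends to a Hermitian metric on $V|_{\overline\Omega}$, smooth up to the boundary, whose Chern connection is flat.
\end{theorem}

For such a metric, $V$ has a holomorphic orthonormal frame near each point of $\Omega$. Let $S'$ be the covariant derivative of $S$ in the direction $\partial/\partial w$. In a holomorphic orthonormal frame it is the ordinary derivative of the matrix of $S$. In a general holomorphic frame, with connection matrix $\Gamma\,dw$, it is
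\begin{equation}\label{E: covariant}
S'=\frac{\partial S}{\partial w}+[\Gamma,S]\,.
\end{equation}
In particular $S'$ is smooth on $\overline\Omega$. We write $C^*$ for the adjoint of an endomorphism $C$, and $\|C\|^2=\tr(C^*C)$.

\section{Isoperimetric Inequalities}\label{S: Isoperimetric}

The density $\rho$ may be infinite at the critical values, so the maximum principle does not apply to it. The next lemma replaces it by a function that does obey the maximum principle and has at least the same integral.

\begin{lemma}\label{L: key}
Let $\Omega\Subset\D$ be an open set with smooth boundary, and suppose that $\partial\Omega$ contains no critical value of $f$. Let $h$ be a smooth positive function on $f^{-1}(\partial\Omega)$, and put $h_j=h\circ z_j$. Then there is a continuous function $\beta\ge0$ on $\overline\Omega$, with $\log\beta$ subharmonic in $\Omega$, such that
\[\beta=\Big(\sum_j h_j\Big)\Big(\sum_j\frac{|\varphi_j'|^2}{h_j}\Big)\quad\text{on }\partial\Omega\,,\qquad\text{and}\qquad\nu(\Omega)\le\int_\Omega\beta\,dm\,.\]
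\end{lemma}

\begin{proof}
Give $V|_{\partial\Omega}$ the metric $\sum_jh_j|s(z_j)|^2$, and extend it over each component of $\Omega$ by theorem \ref{T: Donaldson}. Put $\beta=\|T\|^2$. In a holomorphic orthonormal frame $\beta$ is a sum of squared moduli of holomorphic functions, so $\log\beta$ is subharmonic (we allow the constant $-\infty$). On $\partial\Omega$ the sheet frame is orthogonal. After we normalise it, the entries of $T$ are $\sqrt{h_i/h_j}\,\varphi_j'$, which gives the stated boundary values.

Next we compute two traces at a boundary point, using the sheet frame. Since the frame is orthogonal there, $S^*=\operatorname{diag}(\overline\varphi_1,\dots,\overline\varphi_n)$. Since $S$ is diagonal, the commutator in \eqref{E: covariant} has zero diagonal. So $S'$ and $T$ have the same diagonal entries $\varphi_j'$, and
\[\tr(S^*S')=\tr(S^*T)=\sum_j\overline\varphi_j\,\varphi_j'\qquad\text{on }\partial\Omega\,.\]
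By Stokes' theorem on $f^{-1}(\Omega)$,
\[\nu(\Omega)=\frac1{2\pi i}\int_{f^{-1}(\partial\Omega)}\overline\varphi\,d\varphi=\frac1{2\pi i}\int_{\partial\Omega}\sum_j\overline\varphi_j\,\varphi_j'\,dw\,.\]
Both traces are smooth functions on $\overline\Omega$. Differentiating in a holomorphic orthonormal frame, we find
\[\frac{\partial}{\partial\overline w}\tr(S^*S')=\|S'\|^2\,,\qquad\frac{\partial}{\partial\overline w}\tr(S^*T)=\tr\big((S')^*T\big)\,.\]
Stokes' theorem on $\Omega$ now gives
\[\int_\Omega\|S'\|^2\,dm\;=\;\nu(\Omega)\;=\;\int_\Omega\tr\big((S')^*T\big)\,dm\,.\]
Therefore
\[\int_\Omega\beta\,dm-\nu(\Omega)=\int_\Omega\|T-S'\|^2\,dm\;\ge\;0\,.\qedhere\]
\end{proof}

We also need the classical isoperimetric inequality of the hyperbolic plane \cite{Oss}, which in our normalisation reads as follows.

\begin{theorem}\label{T: isoperimetric}
If $G\Subset\D$ is a non-empty open set with smooth boundary, then
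\[\Big(\int_{\partial G}\lambda\,|dw|\Big)^2\;\ge\;4\pi^2\mu(G)\,(1+\mu(G))\,,\]
with equality if and only if $G$ is a disc.
\end{theorem}

The following consequence is a comparison of Talenti's type \cite{Tal}. Note that $\Delta\log\lambda^2=8\lambda^2$.

\begin{lemma}\label{L: torsion}
Let $\Omega\Subset\D$ be a non-empty open set with smooth boundary, and put $a=\mu(\Omega)$. Let $u$ solve $\Delta u=-8\lambda^2$ in $\Omega$, with $u=0$ on $\partial\Omega$. Then
\[\int_\Omega e^u\,d\mu\;\le\; a(1+a)\,,\]
and equality implies that $\Omega$ is a disc.
\end{lemma}

\begin{proof}
We have $u>0$ in $\Omega$. Put $b(s)=\mu\{u>s\}$. At a regular value $s\in(0,\max u)$, the divergence theorem and the coarea formula give
\[\int_{u=s}|\nabla u|\,|dw|=8\pi b(s)\,,\qquad\int_{u=s}\frac{\lambda^2}{|\nabla u|}\,|dw|=-\pi b'(s)\,.\]
By the Cauchy--Schwarz inequality and theorem \ref{T: isoperimetric}, $4\pi^2b(1+b)\le-8\pi^2bb'$. That is,
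\begin{equation}\label{E: decay}
-b'\ge(1+b)/2\,.
\end{equation}
Almost every value is regular and $b$ is non-increasing, so $1+b(s)\le(1+a)e^{-s/2}$ whenever $b(s)>0$. Hence
\[\int_\Omega e^u\,d\mu=a+\int_0^\infty e^sb(s)\,ds\le a+\int_0^{2\log(1+a)}\big((1+a)e^{s/2}-e^s\big)\,ds=a+a^2\,.\]
If equality holds, then $1+b(s)=(1+a)e^{-s/2}$ throughout the last range of integration. Then \eqref{E: decay} is an equality, so $\{u>s\}$ is a disc for every regular $s$ in that range. Thus $\Omega$ is an increasing union of discs, and is itself a disc.
\end{proof}

Finally we record the standard reduction to level sets.

\begin{lemma}\label{L: levels}
Let $\omega$ be $m$ or $\mu$. Let $W:\D\to[0,\infty]$ be continuous and $\omega$-integrable, and suppose that $W$ is real-analytic and non-constant outside a finite set. For $0<a<\omega(\D)$ there is a unique $t(a)\in(\inf W,\sup W)$ with $\omega\{W>t(a)\}=a$, and $t$ is continuous and strictly decreasing. The function
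\[N(a)=\int_{\{W>t(a)\}}W\,d\omega\]
satisfies $N'=t$ and tends to $\int_\D W\,d\omega$ as $a\to\omega(\D)$. If $\omega(K)=a$, then $\int_KW\,d\omega\le N(a)$, with equality only for $K=\{W>t(a)\}$.
\end{lemma}

\begin{proof}
The level sets of $W$ have measure zero by analyticity. For $\inf W<t_1<t_2<\sup W$ the set $\{t_1<W<t_2\}$ is open and non-empty. So on $(\inf W,\sup W)$ the distribution function of $W$ is continuous and decreases strictly from $\omega(\D)$ to $0$. Its inverse $t$ is the decreasing rearrangement of $W$, whence $N(a)=\int_0^at$. The last assertion follows from
\[\int_K\big(W-t(a)\big)\,d\omega\le\int_\D\big(W-t(a)\big)_+\,d\omega\,.\qedhere\]
\end{proof}

\section{Proof of theorems 2 and 3}\label{S: Proof}

Suppose first that $f$ has finitely many critical points. Let $W=\rho/\lambda^2$, so that $d\nu=W\,d\mu$. If $|w|$ is close to $1$, then $\rho$ is subharmonic on the disc $U$ with centre $w$ and radius $(1-|w|)/2$. Hence $(1-|w|)^2\rho(w)\le4\nu(U)$. Since $\nu(\D)<\infty$, it follows that $W(w)\to0$ as $|w|\to1$. Also $W\not\equiv0$, so lemma \ref{L: levels} applies with $\omega=\mu$.

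Call $t\in(0,\sup W)$ \emph{regular} if the level set $\{W=t\}$ contains no critical value of $f$ and no zero of $\nabla W$. By Sard's theorem almost every $t$ is regular. For regular $t=t(a)$, the set $\Omega=\{W>t\}$ is relatively compact in $\D$ and has smooth boundary. Lemma \ref{L: key} with $h=1$ gives a function $\beta$ with
\[\beta=n\rho=nt\lambda^2\qquad\text{on }\partial\Omega\,.\]
Let $u$ be as in lemma \ref{L: torsion}. The function $u+\log\lambda^2$ is harmonic in $\Omega$, so the maximum principle gives $\beta\le nt\lambda^2e^u$. Thus
\begin{equation}\label{E: chain}
N(a)=\nu(\Omega)\;\le\;\int_\Omega\beta\,dm\;\le\; nt\int_\Omega e^u\,d\mu\;\le\; n\,a(1+a)\,N'(a)\,.
\end{equation}
By continuity, $N(a)\le n\,a(1+a)N'(a)$ for all $a>0$. This says that
\begin{equation}\label{E: monotone}
N(a)\Big(\frac{1+a}a\Big)^{1/n}
\end{equation}
is non-decreasing. Its limit at infinity is $\nu(\D)$. For $0<\mu(K)<\infty$ we conclude that
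\[\nu(K)\le N(\mu(K))\le\sigma(K)^{1/n}\,\nu(\D)\,.\]
The cases $\mu(K)=0$ and $\mu(K)=\infty$ are trivial.

For general $f$, take $r<R<1$. The covering $f/R:f^{-1}(\D_R)\to\D$ has finitely many critical points, because $f$ is proper. So
\[\nu(K\cap\D_r)\le\sigma\big((K\cap\D_r)/R\big)^{1/n}\,\nu(\D)\,.\]
Letting $R\to1$ and then $r\to1$ proves the inequality of theorem \ref{T: surfaces}.

Now suppose that $f$ has finitely many critical points and that equality holds, with $0<\mu(K)<\infty$. Then $K$ is a superlevel set of $W$, and \eqref{E: monotone} is constant for $a\ge\mu(K)$. Choose $a>\mu(K)$ with $t(a)$ regular. Equality holds throughout \eqref{E: chain}, so $\Omega$ is a disc by lemma \ref{L: torsion}. After composing $f$ with an automorphism of $\D$, we may assume that $\Omega=\D_r$. On the circle $|w|=r$ the function $\rho$ has the constant value $\rho_0=t\lambda(r)^2>0$. Since $a(1+a)=r^2\lambda(r)^2$, equality in \eqref{E: chain} reads
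\[\nu(\D_r)=nr^2\rho_0\,.\]

Consider a component of $\{|f|=r\}$ that covers the circle $d$ times. Parametrise it by $f=re^{i\theta}$ for $0\le\theta\le2\pi d$, and expand $\varphi=\sum_{k\in\mathbb Z}c_ke^{ik\theta/d}$. This curve contributes $\sum k|c_k|^2$ to $\nu(\D_r)$, by Stokes' theorem. It contributes $\sum k^2|c_k|^2/d$ to the mean of $r^2\rho$ over the circle. Summing over the curves, we obtain
\[\sum_{\text{curves}}\ \sum_k\Big(\frac{nk^2}d-k\Big)|c_k|^2=0\,.\]
The coefficient in brackets is positive unless $k=0$, or $k=1$ and $d=n$. Since $\rho_0>0$, there must be a single curve, with $d=n$, and on it $\varphi=c_0+c_1e^{i\theta/n}$ with $c_1\ne0$.

Every component of $X$ meets $\{|f|=r\}$, so $X$ is connected. By the identity theorem, $f=\zeta^n$ on $X$, where $\zeta=r^{1/n}(\varphi-c_0)/c_1$. The map $\zeta:X\to\D$ is proper and has degree one, so it is conformal. Now $W$ is a constant multiple of $|w|^{2/n-2}(1-|w|^2)^2$, which is strictly decreasing in $|w|$. So $K$ is a disc centred at $0$. Conversely, these data clearly give equality. This proves theorem \ref{T: surfaces}.

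For theorem \ref{T: main}, take $\varphi(z)=z$. We need only check that $f$ has finitely many critical points. If the circle $|w|=r$ contains no critical value, then $f^{-1}(\D_r)$ is a plane open set bounded by at most $n$ curves. Its Euler characteristic $\chi$ is therefore at least $2-n$. By the Riemann--Hurwitz formula it contains $n-\chi\le2n-2$ critical points, and this bound does not depend on $r$. \qed

\section{Proof of theorems 4 and 5}\label{S: Blaschke}

We begin with theorem \ref{T: hyperbolic}. Let
\[v=\log\frac{(1-|z|^2)^2\,|B'(z)|^2}{(1-|B(z)|^2)^2}\,,\]
so that the integral to be estimated is $\int_Ee^v\,d\mu$. By the Schwarz--Pick lemma $v<0$. Also $v\to0$ at the unit circle, because $(1-|B|^2)/(1-|z|^2)$ extends continuously to the circle with the positive value $|B'|$. The product $B$ has $n-1$ critical points $c$ in $\D$, counted with multiplicity, and
\[\Delta v=4\pi\sum_c\delta_c+8\lambda^2(e^v-1)\,.\]

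For $s<0$ put
\[E_s=\{v<s\}\Subset\D\,,\qquad a(s)=\mu(E_s)\,,\qquad J(s)=\int_{E_s}e^v\,d\mu\,.\]
Away from the critical points, $v$ is real-analytic and non-constant, so $\nabla v\ne0$ almost everywhere. By the coarea formula, $a$ and $J$ are locally absolutely continuous and $J'=e^sa'$. Both tend to $0$ as $s\to-\infty$ and to $\infty$ as $s\to0$. Among sets of measure $a(s)$, the set $E_s$ is the unique minimiser of $\int_Ee^v\,d\mu$. It is therefore enough to consider $E=E_s$; sets of infinite measure then follow by exhaustion.

Each $E_s$ contains all the critical points. So for almost every $s$,
\[\int_{v=s}|\nabla v|\,|dz|=4\pi(n-1+2J-2a)\,,\qquad\int_{v=s}\frac{\lambda^2}{|\nabla v|}\,|dz|=\pi a'\,.\]
The Cauchy--Schwarz inequality and theorem \ref{T: isoperimetric} give
\begin{equation}\label{E: flux}
a(1+a)\le(n-1+2J-2a)\,a'\,.
\end{equation}
Define $Q=J(n+J)-e^sa(1+a)$. Then
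\[Q'=e^s\big((n-1+2J-2a)\,a'-a(1+a)\big)\ge0\,,\]
and $Q\to0$ as $s\to-\infty$, so $Q\ge0$. It follows that
\[\frac d{ds}\log\left[\frac J{n+J}\Big(\frac{1+a}a\Big)^n\right]=-\frac{n\,a'\,Q}{J(n+J)\,a(1+a)}\le0\,.\]
The expression in square brackets tends to $1$ as $s\to0$. Hence $J/(n+J)\ge\sigma(E_s)^n$, which is the first inequality of the theorem.

Suppose that equality holds for some $s_0$. By \eqref{E: flux} we have $a'>0$ almost everywhere, so $Q=0$ on $(s_0,0)$. Since $Q$ is non-negative and non-decreasing, it vanishes identically. Then \eqref{E: flux} is an equality almost everywhere, and $E_s$ is a disc for almost every $s$. As $s\to-\infty$ these discs shrink to the critical set, which must therefore be a single point. Composing with automorphisms on both sides, we may assume that $B(z)=z^n$. Then $E_{s_0}$ is an increasing union of discs centred at $0$, so it is such a disc. Conversely, $z^n$ and $\D_r$ give equality.

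For the second inequality take $E=B^{-1}(K)$. The integral in the first inequality is then $n\mu(K)$, and rearranging gives $\sigma(E)^n\le\sigma(K)$, with the stated cases of equality. This proves theorem \ref{T: hyperbolic}. \qed

\medskip

For theorem \ref{T: Euclidean} we return to the notation of section \ref{S: Bundle}, with $X=\D$, $f=B$ and $\varphi(z)=z$. Put $\ell=\sum_j|z_j'|$. The functions $\rho$ and $\ell$ are continuous from $\overline\D$ to $(0,\infty]$. They are infinite at the critical values and real-analytic elsewhere. At the other points $\rho<\ell^2\le n\rho$.

We claim that
\begin{equation}\label{E: ell}
\ell=1\ \text{ on }\partial\D\,,\qquad\ell\ge1\ \text{ in }\D\,.
\end{equation}
Clear denominators in the equation $B(z)=w$. Since $B(0)=0$, the resulting polynomial in $z$ has a unimodular leading coefficient independent of $w$, and constant term $-w$. So $\prod_jz_j(w)=cw$ for a constant $c$ with $|c|=1$, and hence $\sum_jwz_j'/z_j=1$. On the unit circle $zB'/B>0$, so the $j$th term of this sum is $|z_j'|$. This proves the first part of \eqref{E: ell}. Inside the disc, the Schwarz--Pick lemma gives
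\[\ell(w)\ge\frac{\sum_j(1-|z_j|^2)}{1-|w|^2}\ge\frac{1-\prod_j|z_j|^2}{1-|w|^2}=1\,.\]

Apply lemma \ref{L: levels} with $W=\rho$ and $\omega=m$. By \eqref{E: ell} we have $\inf\rho\ge1/n$, so only levels $t>1/n$ occur. For such $t$ put
\[\Omega_t=\{\rho>t\}\,,\qquad G_t=\{\ell^2>nt\}\subset\Omega_t\,.\]
By \eqref{E: ell} again, $G_t\Subset\D$. If $nt$ is a regular value of $\ell^2$, apply lemma \ref{L: key} to $G_t$ with $h=1/|B'|$, so that $h_j=|z_j'|$. Then $\beta=\ell^2=nt$ on $\partial G_t$, and the maximum principle gives $\nu(G_t)\le nt\,m(G_t)$. Approximating $t$ from above extends this to all $t>1/n$. On $\Omega_t\setminus G_t$ we have $\rho<\ell^2\le nt$. Therefore
\begin{equation}\label{E: Euclid}
\nu(\Omega_t)\le nt\,m(\Omega_t)\,,
\end{equation}
with strict inequality unless $\Omega_t\setminus G_t$ has measure zero. In the notation of lemma \ref{L: levels}, this says that $N(a)\le naN'(a)$. So $N(a)/a^{1/n}$ is non-decreasing on $(0,1)$, with limit $\nu(\D)=1$. Hence $\nu(K)\le m(K)^{1/n}$.

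If equality holds and $0<m(K)<1$, then \eqref{E: Euclid} is an equality for all $t$ in the interval $I=(\inf\rho,\,t(m(K)))$. Suppose that $\ell^2<n\rho$ at a point where $\rho\in I$. Then a neighbourhood of that point lies in $\Omega_t\setminus G_t$ for some $t\in I$, which is impossible. So $\ell^2=n\rho$ on a non-empty open set, and there all the $|z_j'|$ are equal.

Each ratio $z_j'/z_1'$ is thus locally a unimodular constant. So $z_j=R_j\circ z_1$ locally, for $n$ distinct rigid motions $R_j$ of the plane, and $B\circ R_j=B$ identically. These motions preserve $\{|B|<1\}=\D$, so they are rotations about $0$. As $B$ has degree $n$ and $B(0)=0$, it follows that $B(z)=e^{i\theta}z^n$. Then $\rho=|w|^{2/n-2}/n$, and lemma \ref{L: levels} shows that $K$ is a disc centred at $0$. The converse is immediate. \qed

\begin{thebibliography}{99}

\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, Spectral curves and the generalised theta divisor, \emph{J. reine angew. Math.} 398 (1989), 169--179.

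\bibitem{Cr} E. Crane, The areas of polynomial images and pre-images, \emph{Bull. London Math. Soc.} 36 (2004), 786--792; arXiv:math/0302189.

\bibitem{Don} S. K. Donaldson, Boundary value problems for Yang--Mills fields, \emph{J. Geom. Phys.} 8 (1992), 89--122.

\bibitem{FR} A. Fryntov and J. Rossi, Hyperbolic symmetrization and an inequality of Dyn'kin, in \emph{Entire Functions in Modern Analysis}, Israel Math. Conf. Proc. 15 (2001).

\bibitem{Kal} D. Kalaj, A sharp estimate of area for sublevel-set of Blaschke products, arXiv:2407.19539.

\bibitem{NT} F. Nicola and P. Tilli, The Faber--Krahn inequality for the short-time Fourier transform, \emph{Invent. Math.} 230 (2022), 1--30.

\bibitem{Oss} R. Osserman, The isoperimetric inequality, \emph{Bull. Amer. Math. Soc.} 84 (1978), 1182--1238.

\bibitem{PS} H. Peters and I. M. Smit, Fatou components of attracting skew products, arXiv:1508.06605.

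\bibitem{Pol} G. P\'olya, Beitrag zur Verallgemeinerung des Verzerrungssatzes auf mehrfach zusammenh\"angende Gebiete, \emph{Sitzungsber. Preuss. Akad. Wiss.} (1928).

\bibitem{RT} J. P. G. Ramos and P. Tilli, A Faber--Krahn inequality for wavelet transforms, arXiv:2205.07998.

\bibitem{Spa} E. N. Spadaro, Complex varieties and higher integrability of Dir-minimizing $Q$-valued functions, arXiv:0910.5890.

\bibitem{Tal} G. Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 3 (1976), 697--718.

\bibitem{WM} N. Wiener and P. Masani, The prediction theory of multivariate stochastic processes, I, \emph{Acta Math.} 98 (1957), 111--150.

\end{thebibliography}

\end{document}
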